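# Exactness and irreducibility of the Orlik–Strauch functors over arbitrary local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linden extended the Orlik–Strauch functors to non-archimedean local fields of any characteristic and proved that they are left exact. We prove that they are exact and faithful. We then prove the Orlik–Strauch irreducibility theorem for every connected reductive group over every non-archimedean local field. In characteristic zero this removes the restrictions on the residue characteristic. In positive characteristic it also determines which principal series of split groups are irreducible. The theorem follows from a classification of all closed subspaces stable under the hyperalgebra.

## 1. Introduction

### 1.1 The functors

Let $L$ be a non-archimedean local field, with integers $\mathfrak o$, uniformizer $\pi$ and residue characteristic $p$. The coefficient field $K$ is a finite extension of $L$. Let $G$ be a second countable locally $L$-analytic group and $H$ a Lie subgroup. Assume that $G=G_0H$ for a compact open subgroup $G_0$, and put $H_0=G_0\cap H$.

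Let $D(G)$ be the algebra of locally analytic distributions. The *hyperalgebra* $U=\operatorname{hy}(G)\subset D(G)$ consists of the distributions of finite order supported at $1$. In characteristic zero it is $U(\mathfrak g_K)$. Let $D(\dot{\mathfrak g},H)$ be the subalgebra generated by $U$ and $D(H)$. Let $\mathscr M$ be the category of separately continuous $D(\dot{\mathfrak g},H)$-modules on nuclear Fréchet spaces. Linden [Li] defines the contravariant functor
$$\dot{\mathcal F}^G_H(E)=\big(D(G)\,\widehat\otimes_{D(\dot{\mathfrak g},H),\iota}\,E\big)'_b$$
from $\mathscr M$ to locally analytic $G$-representations of compact type.

By a *$(U,H)$-module* we mean a finitely generated $U$-module $M$ with an action of $H$ such that:

* $M$ is a union of finite-dimensional locally analytic $H$-representations;
* the two resulting actions of $\operatorname{hy}(H)$ agree;
* $h\mu m=\operatorname{Ad}(h)(\mu)\,hm$ for $h\in H$, $\mu\in U$, $m\in M$.

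This includes the objects of the categories $\mathcal O^{\mathfrak p}_{\rm alg}$ and $\mathcal O^P$ of [OS15, OS14]. Give $M$ the quotient topology for a surjection $U^r\to M$, which is independent of the surjection [Li, Prop. 2.6]. Let $\widehat M$ be its Hausdorff completion.

Throughout, smooth representations have at most countable dimension and carry the finest locally convex topology. Admissible and irreducible smooth representations satisfy this dimension condition.

Let $\sigma$ be a smooth $H$-representation, and let $W\subset M$ be a finite-dimensional $H$-stable subspace generating $M$. Write $R_\mu$ for right differentiation by $\mu\in U$. The Orlik–Strauch representation is
$$\mathcal F^G_H(M,\sigma)=\Big\{f\in\operatorname{Ind}_H^G(W^*\otimes\sigma):\ \sum R_{\mu_i}f_{w_i}=0\text{ whenever }\sum\mu_iw_i=0\text{ in }M\Big\}.$$
Here $f_w(g)=f(g)(w)$. Induction is locally analytic, with the convention $f(gh)=h^{-1}f(g)$.

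### 1.2 Previous results

**Exactness.** In characteristic zero the functors are exact on category $\mathcal O$ [OS15, OS14] and on the extension closure of $\mathcal O^{\mathfrak p}_{\rm alg}$ [AgS]. In any characteristic, Linden proves that $\dot{\mathcal F}^G_H$ is left exact on $\mathscr M$ [Li, Thms. A and 5.15]. He states exactness as an expectation [Li, Rem. 5.16]. In characteristic zero he shows that his functor recovers $\mathcal F^G_P(M,\sigma)$ for $M\in\mathcal O^{\mathfrak p}_{\rm alg}$ and strongly admissible $\sigma$ [Li, Thm. B].

**Irreducibility.** For split reductive groups in characteristic zero, Orlik and Strauch [OS15, OS14] prove that $\mathcal F^G_P(M,\sigma)$ is topologically irreducible if $M$ is simple, the parabolic subgroup $P$ is maximal for $M$, and $\sigma$ is an irreducible smooth representation of its Levi quotient. They assume
$$p>2\ \text{ if type }B,\ C\text{ or }F_4\text{ occurs},\qquad p>3\ \text{ if type }G_2\text{ occurs},\tag{$*$}$$
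and remark that this might be unnecessary. Abe and Herzig [AH] extend the theorem to non-split groups, still under $(*)$.

Without $(*)$, the theorem was known for simple generalized Verma modules [OS10]. Ardakov and Schmidt [ArS] proved it for all $p$ for the modules attached to smooth Schubert varieties satisfying two further geometric conditions. I know of no general irreducibility theorem in positive characteristic.

### 1.3 New results

**Theorem A.** *The functor $\dot{\mathcal F}^G_H$ is exact and faithful. More precisely, a complex $0\to E_1\to E_2\to E_3\to0$ in $\mathscr M$ is strictly exact if and only if its image is.*

**Theorem B.** *For every $(U,H)$-module $M$ and smooth $H$-representation $\sigma$, the space $\widehat M\widehat\otimes\sigma^*$ is naturally an object of $\mathscr M$, and there is a natural topological isomorphism*
$$\dot{\mathcal F}^G_H(\widehat M\widehat\otimes\sigma^*)\cong\mathcal F^G_H(M,\sigma).$$

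Now let $\mathbf G$ be any connected reductive $L$-group. Let $\mathbf S\subset\mathbf B\subset\mathbf P$ be a maximal split torus, a minimal parabolic subgroup and a parabolic subgroup, all over $L$. Italic letters denote groups of $L$-points. Consider the following conditions on a $(U,P)$-module $M$.

* **(H1)** $M$ is a simple $U$-module and $\operatorname{End}_U(M)=K$.
* **(H2)** $\operatorname{hy}(S)$ acts diagonalizably on $M$.
* **(H3)** There is no parabolic $L$-subgroup $\mathbf Q\supsetneq\mathbf P$ such that $\operatorname{hy}(Q)$ acts locally finitely on $M$.

Simple highest weight modules, in particular all simple objects of category $\mathcal O$, satisfy (H1) and (H2). Condition (H3) is the maximality condition of Orlik and Strauch.

A *subsheaf of $\sigma$* is a family $\tau=(\tau_g)_{g\in G}$ of subspaces of $\sigma$ such that $\tau_{gh}=h^{-1}\tau_g$ for $h\in P$, and $\{g:s\in\tau_g\}$ is open for every $s\in\sigma$. By Section 4, the values of each $f\in\mathcal F_P^G(M,\sigma)$ extend canonically to linear maps $f(g):M\to\sigma$.

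**Theorem C.** *Let $L$ and $\mathbf G$ be arbitrary. Let $M$ satisfy (H1)–(H3), and let $\sigma$ be a smooth $P$-representation.*

1. *The assignment*
$$\tau\longmapsto\Pi_\tau=\{f: f(g)(M)\subset\tau_g\text{ for all }g\in G\}$$
*is a bijection from subsheaves of $\sigma$ to closed $U$-stable subspaces of $\mathcal F^G_P(M,\sigma)$.*
2. *Let $J\subset G$ be an open subgroup, and let $g_i$ represent $J\backslash G/P$. The closed $J$-stable subspaces correspond bijectively to tuples of $(P\cap g_i^{-1}Jg_i)$-stable subspaces $\tau_{g_i}\subset\sigma$. In particular, $\mathcal F^G_P(M,\sigma)$ is topologically irreducible if and only if $\sigma$ is irreducible.*
3. *The functor $\mathcal F^G_P(M,-)$ is fully faithful.*
4. *Let $N$ satisfy (H1)–(H3) for a parabolic subgroup $\widetilde{\mathbf P}\supset\mathbf B$, and suppose $M\not\cong N$ as $U$-modules. Then every continuous $U$-linear map $\mathcal F^G_P(M,\sigma)\to\mathcal F^G_{\widetilde P}(N,\widetilde\sigma)$ is zero.*

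**Corollary D.** *Let $\operatorname{char}L=p$, let $\mathbf G$ be split, and let $\chi:S\to K^\times$ be a locally analytic character. Then $\operatorname{Ind}_B^G\chi$ is topologically irreducible if and only if, for every simple root $\alpha$ of $\mathbf B$, we have $\chi(\alpha^\vee(t))=t$ for all $t$ near $1$.*

As in [OS10, OS15], which build on work of Frommer, we compare conjugates of Banach completions of $M$. Orlik and Strauch distinguish these conjugates by explicit calculations in highest weight modules, which require $(*)$. We distinguish them only in the limit over all Banach completions, and then use compactness of $G_0$. No noetherian or Fréchet–Stein property is needed.

## 2. Preliminaries

We use the following standard facts; see [Sch], [ST, §§1–3] and [Li, §§2–3].

* Strong duality is an anti-equivalence between spaces of compact type and nuclear Fréchet spaces. It exchanges closed subspaces and Hausdorff quotients.
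* Countable direct sums of spaces of compact type are of compact type. Continuous surjections between such spaces are open. A bounded subset of such a space is a bounded subset of one of its defining Banach spaces.
* A separately continuous bilinear map on the product of a metrizable space and a Fréchet space is continuous.
* For $X$ compact and $V$ of compact type, $C^{\rm la}(X,V)$ is of compact type, with dual $D(X)\widehat\otimes V'_b$. Dirac distributions span a dense subspace of $D(X)$.
* The Hahn–Banach theorem holds over $K$.

By [Se, Part II, Ch. IV, §8], there is an open subgroup $G_1\subset G_0$ with a chart $x:G_1\to(\pi\mathfrak o)^d$, centred at $1$, in which the group law is given by power series over $\mathfrak o$. For $n\ge1$, let $G_n=x^{-1}((\pi^n\mathfrak o)^d)$. Let $\mathcal O_n$ be the $K$-Banach algebra of rigid analytic functions on this polydisc.

After the substitution $x=\pi^ny$, the group law has integral coefficients tending to zero. So comultiplication $\mathcal O_n\to\mathcal O_n\widehat\otimes\mathcal O_n$ is contractive, and the dual $\mathcal O_n'$ is a unital Banach algebra. Denote its norm by $\|\cdot\|_n$. For $\delta\in\mathcal O'_n$, the operators
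$$R_\delta\phi(g)=\delta(y\mapsto\phi(gy)),\qquad \Lambda_\delta\phi(g)=\delta(y\mapsto\phi(yg))$$
on $\mathcal O_n$ have norm at most $\|\delta\|_n$. For $\mu,\nu\in U$ the same formulas apply to all locally analytic functions, and
$$\nu(R_\mu\phi)=(\nu\mu)(\phi),\qquad \Lambda_\mu\phi(g)=R_{\operatorname{Ad}(g^{-1})\mu}\phi(g).\tag{2.1}$$

The functionals $\partial_k$, $k\in\mathbb N^d$, which extract the coefficient of $x^k$, form a basis of $U$. We have
$$\Big\|\sum c_k\partial_k\Big\|_n=\max_k|c_k|\,|\pi|^{-n|k|}.$$
Let $A_n$ be the closure of $U$ in $\mathcal O'_n$. It is a unital Banach algebra.

**Lemma 2.1.**

1. *The restriction map $D(G_{n+1})\to\mathcal O'_n$ has image in $A_n$.*
2. *The norms $\|\cdot\|_n$ define the topology of $U$.*
3. *If $q$ is a continuous seminorm on $D(G)$, then $\inf_{\mu\in U}q(\delta_g-\mu)=0$ for all $g$ near $1$.*

*Proof.* For $\delta\in D(G_{n+1})$ we have $|\delta(x^k)|\le\|\delta\|_{n+1}|\pi|^{(n+1)|k|}$. So $\sum\delta(x^k)\partial_k$ converges to $\delta$ in $\mathcal O'_n$. This proves (1).

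Each $\|\cdot\|_n$ is continuous on $D(G_n)$. Conversely, the restriction of $q$ to $D(G_1)$ is dominated by the supremum over a bounded subset of $C^{\rm la}(G_1,K)$. That subset restricts to a bounded subset of some $\mathcal O_n$. Hence $q\le C\|\cdot\|_n$ on $D(G_n)$. This gives (2), and with (1) it gives (3) for $g\in G_{n+1}$. ∎

## 3. Exactness

Let $E\in\mathscr M$. For $f\in C^{\rm la}(G,E'_b)$ and $m\in E$, put $f_m(g)=f(g)(m)$. Call $f$ *horizontal* if
$$f_{hm}(g)=f_m(gh),\qquad f_{\mu m}=R_\mu f_m\qquad(g\in G,\ h\in H,\ \mu\in U,\ m\in E).\tag{3.1}$$

**Proposition 3.1.** *The representation $\dot{\mathcal F}^G_H(E)$ is naturally the space of horizontal functions, with the action by left translation and the topology induced from $C^{\rm la}(G_0,E'_b)$.*

*Proof.* By [Li, Lemmas 5.11 and 2.11], $D(G)\widehat\otimes_{D(\dot{\mathfrak g},H),\iota}E$ is the quotient of $D(G_0)\widehat\otimes E$ by the closed span of the elements
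$$\delta\lambda\otimes m-\delta\otimes\lambda m,\qquad\lambda\in D(\dot{\mathfrak g},H_0).$$
Its strong dual is the annihilator of these elements in $C^{\rm la}(G_0,E'_b)$. By density of Dirac distributions, this annihilator is the space of horizontal functions for the pair $(G_0,H_0)$.

For a functional $\Phi\in\dot{\mathcal F}^G_H(E)$, the corresponding function extends to $G$ by $f(g)(m)=\Phi(\delta_g\otimes m)$. The extension is locally analytic because $f(gh)=f(g)\circ h$. By density, $\delta(f_m)=\Phi(\delta\otimes m)$ for all $\delta\in D(G)$, so $f$ is horizontal. A horizontal function is determined by its restriction to $G_0$, since $G=G_0H$. Finally, $\Phi\mapsto f$ is $G$-equivariant by its definition. ∎

Horizontal functions can be multiplied by locally constant functions on the profinite set $G/H$. The next lemma computes their germs.

**Lemma 3.2.** *Let $g\in G$.*

1. *A horizontal function vanishing at $g$ vanishes on the preimage of a neighbourhood of $gH\in G/H$.*
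2. *Every $\eta\in E'$ is the value at $g$ of a horizontal function.*

*Proof.* By translation we may assume $g=1$. The Taylor coefficients of a horizontal $f$ at $1$ are the functionals $f(1)\circ\partial_k$. This proves (1).

For (2), the form $(\mu,m)\mapsto\eta(\mu m)$ on $U\times E$ is jointly continuous. So there are $n\ge2$ and a continuous seminorm $q$ on $E$ with
$$|\eta(\mu m)|\le\|\mu\|_{n-1}\,q(m).$$
Hence the series
$$\phi=\sum_k(\eta\circ\partial_k)\,x^k$$
converges on $G_n$, in the Banach space of $q$-bounded functionals. The map $m\mapsto\phi_m$ from $E$ to $\mathcal O_n$ is continuous, and $\mu(\phi_m)=\eta(\mu m)$ for $\mu\in U$. By (2.1),
$$\nu(R_\mu\phi_m)=\eta(\nu\mu m)=\nu(\phi_{\mu m})\qquad(\nu\in U).$$
Therefore $R_\mu\phi_m=\phi_{\mu m}$.

Next consider the bilinear map
$$\beta:D(H\cap G_n)\times E\to\mathcal O_n,\qquad\beta(\delta,m)=\phi_{\delta m}-R_\delta\phi_m .$$
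It is separately continuous on Fréchet spaces. So $\|\beta(\delta,m)\|\le q_1(\delta)q_2(m)$ for some continuous seminorms $q_1,q_2$. It vanishes for $\delta\in\operatorname{hy}(H)$. Lemma 2.1(3), applied to the group $H\cap G_n$ and to $q_1$, gives $r\ge n$ such that
$$\phi_{hm}(g)=\phi_m(gh)\qquad(g\in G_n,\ h\in H\cap G_r,\ m\in E).\tag{3.2}$$

Define $f(gh)=\phi(g)\circ h$ for $g\in G_r$ and $h\in H$. Put $f=0$ outside the open and closed set $G_rH$. By (3.2), $f$ is well defined. It is analytic on each $G_rh$, satisfies the first condition in (3.1), and has $f(1)=\eta$. The second condition holds because
$$R_\mu f_m(gh)=R_{\operatorname{Ad}(h)\mu}\phi_{hm}(g)=\phi_{\operatorname{Ad}(h)(\mu)hm}(g)=\phi_{h\mu m}(g)=f_{\mu m}(gh).\qquad∎$$

**Proof of Theorem A.** Let $E_1\xrightarrow{a}E_2\xrightarrow{b}E_3$ be a complex. We claim that
$$\dot{\mathcal F}^G_H(E_3)\to\dot{\mathcal F}^G_H(E_2)\to\dot{\mathcal F}^G_H(E_1)\tag{3.3}$$
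is exact as a sequence of vector spaces if and only if $E_3'\to E_2'\to E_1'$ is.

Suppose the latter is exact, and let $f$ lie in the kernel of the second map of (3.3). For each $g$, write $f(g)=\eta\circ b$, and choose a horizontal $F$ with $F(g)=\eta$. By Lemma 3.2(1), $F\circ b=f$ over a neighbourhood of $gH$. Refine these neighbourhoods to a finite partition of $G/H$ into compact open sets. Gluing the functions $F$ along this partition gives a preimage of $f$.

Conversely, suppose (3.3) is exact and $\eta\circ a=0$. Choose a horizontal $f$ with $f(1)=\eta$. After multiplying $f$ by the characteristic function of a small neighbourhood of $1\cdot H$, we have $f\circ a=0$. So $f=F\circ b$ for some horizontal $F$, and $\eta=F(1)\circ b$. This proves the claim.

A short sequence of spaces of compact type that is exact as a sequence of vector spaces is strictly exact, by the open mapping theorem. Strong duality preserves short strictly exact sequences. This proves the assertion about exactness. Finally, if $\dot{\mathcal F}^G_H(a)=0$, then $\eta\circ a=0$ for all $\eta$ by Lemma 3.2(2), so $a=0$. ∎

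## 4. Comparison with the Orlik–Strauch construction

**Proof of Theorem B.** The completion of $U$ is the strong dual of the space of germs $C=\varinjlim\mathcal O_n$. Under conjugation, $C$ is a locally analytic $G$-representation of compact type [Li, Cor. 4.9 and the proof of Prop. 4.12]. The quotient map $U\otimes W\to M$ is $H$-equivariant. It identifies $\widehat M'_b$ with a closed $H$-stable subspace of $C\otimes W^*$.

Thus $V=\widehat M'_b\otimes\sigma$, a countable direct sum of copies of $\widehat M'_b$, is a locally analytic $H$-representation of compact type. Its dual $E=\widehat M\widehat\otimes\sigma^*$ is therefore a separately continuous $D(H)$-module. The algebra $U$ acts continuously on $E$ through $\widehat M$.

The two actions of $\operatorname{hy}(H)$ agree. Indeed, since $\sigma$ is smooth, the matrix coefficient $h\mapsto\eta(hm)\,\xi(h^{-1}s)$ equals $\eta(hm)\xi(s)$ near $1$, and $M\otimes\sigma^*$ is dense in $E$. The relation $h\mu=\operatorname{Ad}(h)(\mu)h$ also holds on $E$ by density. By [Li, Prop. 5.9], these two compatibilities imply $E\in\mathscr M$.

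Regard $V$ as the space of continuous linear maps $M\to\sigma$ of finite rank. By Proposition 3.1, $\dot{\mathcal F}^G_H(E)$ consists of the $f\in C^{\rm la}(G,V)$ such that the $\sigma$-valued functions $f_m$, $m\in M$, satisfy
$$f_m(gh)=h^{-1}f_{hm}(g),\qquad f_{\mu m}=R_\mu f_m.\tag{4.1}$$
Restriction from $M$ to $W$ gives a continuous equivariant injection $\dot{\mathcal F}^G_H(E)\to\mathcal F^G_H(M,\sigma)$.

Conversely, let $f\in\mathcal F^G_H(M,\sigma)$. For $m=\sum\mu_iw_i$, put $f_m=\sum R_{\mu_i}f_{w_i}$. This is well defined, and the second equation of (4.1) holds. The first follows from
$$R_\mu f_w(gh)=h^{-1}R_{\operatorname{Ad}(h)\mu}f_{hw}(g)=h^{-1}f_{h\mu w}(g).$$

It remains to check that the resulting function is locally analytic with values in $V$. Fix $g$. There are $n$ and a finite-dimensional $\sigma_0\subset\sigma$ such that $f_w(g\,\cdot)\in\mathcal O_n\otimes\sigma_0$ for all $w\in W$. The map
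$$M\to\mathcal O_n\otimes\sigma_0,\qquad m\mapsto f_m(g\,\cdot)$$
is then bounded for the quotient seminorm induced by $\|\cdot\|_n$. Its Taylor coefficients $M\to\sigma_0$ have operator norm $O(|\pi|^{-n|k|})$. So $f(g\,\cdot)$ is given on $G_{n+1}$ by a series converging in a Banach space that maps continuously to $V$.

Our injection is therefore bijective. By the open mapping theorem it is a topological isomorphism. ∎

From now on we regard elements of $\mathcal F=\mathcal F^G_H(M,\sigma)$ as functions satisfying (4.1).

**Lemma 4.1.**

1. *Evaluation at any $g\in G$ maps $\mathcal F$ onto $\widehat M'\otimes\sigma$.*
2. *For $f\in\mathcal F$, the finite-dimensional subspace $f(g)(M)\subset\sigma$ is locally constant in $g$.*
3. *For $\mu\in U$, we have $(\Lambda_\mu f)(g)=f(g)\circ\operatorname{Ad}(g^{-1})(\mu)$.*

*Proof.* Part (1) is Lemma 3.2(2), and (3) follows from (2.1) and (4.1). For (2), choose $n$ such that all $f_m$ are rigid analytic on $gG_n$. Suppose $\xi\in\sigma^*$ kills $f(g')(M)$ for one $g'\in gG_n$. By (4.1), all Taylor coefficients of every $\xi\circ f_m$ vanish at $g'$. So $\xi$ kills $f(g'')(M)$ for all $g''\in gG_n$. ∎

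The action of $U$ on the representation $\mathcal F$ is $\mu\mapsto\Lambda_\mu$, composed with the involution induced by $g\mapsto g^{-1}$. So a subspace is $U$-stable exactly when it is stable under all $\Lambda_\mu$. By density of Dirac distributions, a closed subspace stable under an open subgroup is $U$-stable.

## 5. Banach completions of simple modules

From now on $\mathbf G$ is connected reductive and $H=P$.

### 5.1 Structure theory

We use the following standard facts.

**(R1)** There is a smooth affine $\mathfrak o$-model $\mathcal G$ of $\mathbf G$, containing the split torus over $\mathfrak o$ with generic fibre $\mathbf S$, such that $G=\mathcal G(\mathfrak o)B$. One takes the Bruhat–Tits model of a special point in the apartment of $\mathbf S$ [Ti, §§3.3–3.5].

**(R2)** The subgroups of $G$ containing $B$ are the groups $\mathbf Q(L)$, for parabolic $L$-subgroups $\mathbf Q\supset\mathbf B$. They are self-normalizing and pairwise non-conjugate. This follows from the Tits system of $G$ [Bo, §21].

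**(R3)** Let $\mathbf Y_P$ be the unipotent radical of the parabolic subgroup containing $\mathbf S$ and opposite to $\mathbf P$. There is a cocharacter $\gamma$ of $\mathbf S$ whose weights are nonnegative on $\operatorname{Lie}\mathbf P$ and negative on $\operatorname{Lie}\mathbf Y_P$. For $\mathbf Q\supset\mathbf B$, the multiplication maps
$$\mathbf Y_P\times\mathbf P\to\mathbf G,\qquad(\mathbf Y_B\cap\mathbf Q)\times\mathbf B\to\mathbf Q$$
are open immersions. If $\dot w\in Q$ normalizes $\mathbf S$ and represents the longest element of the relative Weyl group of the Levi subgroup of $\mathbf Q$, then $\mathbf Y_B\cap\mathbf Q\subset\dot w\mathbf B\dot w^{-1}$. See [Bo, §§20–21].

In particular,
$$U=\operatorname{hy}(Y_P)\operatorname{hy}(P),\qquad\operatorname{hy}(Q)=\operatorname{hy}(Y_B\cap Q)\operatorname{hy}(B).\tag{5.1}$$

Take $G_0=\mathcal G(\mathfrak o)$. Let $\mathcal I$ be the augmentation ideal of $\mathfrak o[\mathcal G]$, and choose $x_1,\dots,x_d\in\mathcal I$ lifting a basis of $\mathcal I/\mathcal I^2$. This is a chart as in Section 2. The $G_n$ are now the congruence subgroups, so they are normal in $G_0$.

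Put $\operatorname{Dist}_j(\mathcal G)=\operatorname{Hom}_{\mathfrak o}(\mathfrak o[\mathcal G]/\mathcal I^{j+1},\mathfrak o)$. It has the basis $\partial_k$, $|k|\le j$. Hence the unit ball of $(U,\|\cdot\|_n)$ is
$$\sum_j\pi^{nj}\operatorname{Dist}_j(\mathcal G)\otimes\mathfrak o_K .$$
Each $\operatorname{Dist}_j(\mathcal G)$ is a representation of the group scheme $\mathcal G$ under $\operatorname{Ad}$. Therefore:

* $G_0$ acts on $A_n$ by isometric algebra automorphisms;
* the grading $U=\bigoplus_{i\in\mathbb Z}U^i$, where $\operatorname{Ad}\gamma(t)$ acts on $U^i$ by $t^i$, is orthogonal for $\|\cdot\|_n$.

### 5.2 Simplicity

In this subsection $M$ is a $(U,P)$-module satisfying (H1) and (H2). Let $Z\subset\operatorname{hy}(S)$ be the image of $\operatorname{hy}(L^\times)$ under $\gamma$.

**Lemma 5.1.** *There is a decomposition $M=\bigoplus_{j\ge0}M^j$ into finite-dimensional $Z$-eigenspaces, with $M^0\ne0$ and $U^iM^j\subset M^{j-i}$. For every $k\ge0$, some element of $Z$ acts on each $M^j$ by $\binom jk$.*

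*Proof.* The linear dual of $\operatorname{hy}(L^\times)$ is $K[[t-1]]$. So we may regard the characters by which $Z$ acts as power series with constant term $1$. For $\mu\in U^i$, take Taylor coefficients at $t=1$ in the identity $\delta_{\gamma(t)}\mu=t^i\mu\delta_{\gamma(t)}$. This shows that $\mu$ maps the eigenspace of $\lambda$ into that of $\lambda t^i$. Since $M$ is simple, all its characters lie in one set $\lambda t^{\mathbb Z}$. The series $\lambda t^i$ are pairwise distinct in every characteristic.

By (5.1), $M=\operatorname{hy}(Y_P)W$. The algebra $\operatorname{hy}(Y_P)$ has finite-dimensional graded pieces, and its augmentation ideal lies in negative degrees. So we can normalize $\lambda$ in such a way that the eigenspaces $M^j$ of $\lambda t^{-j}$ give the stated decomposition.

Put $s=t^{-1}-1$. The functional sending $\phi\in K[[s]]$ to the coefficient of $s^k$ in $\phi/\lambda$ belongs to $\operatorname{hy}(L^\times)$. Its value on $\lambda t^{-j}=\lambda(1+s)^j$ is $\binom jk$. ∎

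Fix $0\ne v\in M^0$, and let $I\subset U$ be its annihilator. Let $q_n$ be the quotient seminorm on $M=U/I$ induced by $\|\cdot\|_n$. The corresponding completion is the Banach $A_n$-module $M_n=A_n/\overline I$. The group $P_0$ acts on $M_n$ by bounded operators, since $h\mu v=\operatorname{Ad}(h)(\mu)hv$.

Part (2) below is a variant of the weight lemma of Féaux de Lacroix used in [OS10, OS15].

**Lemma 5.2.** *There is $n_0$ such that the following hold for $n\ge n_0$.*

1. *$q_n$ is a norm, and $M_n=\{\sum_jm_j:\ m_j\in M^j,\ q_n(m_j)\to0\}$ with the maximum norm. In particular $M_{n+1}\subset M_n$ and $\widehat M=\bigcap_{n\ge n_0}M_n$.*
2. *A closed $Z$-stable subspace of $M_n$ contains the homogeneous components of its elements. The $Z$-finite vectors of $M_n$ are exactly the elements of $M$.*
3. *$M_n$ is simple as an abstract $A_n$-module, and $\operatorname{End}_{A_n}(M_n)=K$.*

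*Proof.* (1) Choose a linear form $\eta$ on $M$ with $\eta(v)=1$ that vanishes on $M^j$ for $j>0$. The function $c(yh)=\eta(hv)$ is locally analytic on the open set $Y_PP$. Let $\epsilon$ denote the augmentation. For $\nu\in\operatorname{hy}(Y_P)$ and $\nu'\in\operatorname{hy}(P)$,
$$(\nu\nu')(c)=\epsilon(\nu)\,\eta(\nu'v)=\eta(\nu\nu'v).$$
By (5.1), $\mu(c)=\eta(\mu v)$ for all $\mu\in U$.

Choose $n_0$ with $c\in\mathcal O_{n_0}$. For $n\ge n_0$, the form $\eta$ is $q_n$-bounded, so $q_n(v)\neq0$. The null space of $q_n$ is a submodule of $M$, so it is zero. The ideal $I$ is graded and the grading of $U$ is orthogonal. Hence the grading of $M$ is orthogonal for $q_n$, which gives (1).

(2) Let $m=\sum m_j$ and fix $i$. For $r\ge i$, the matrix $\big(\binom jk\big)_{0\le j,k\le r}$ is unitriangular. So Lemma 5.1 gives $b_r\in Z$ that acts on every $M^j$ by an integer, on $M^i$ by $1$, and on the other $M^j$ with $j\le r$ by $0$. Then
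$$q_n(b_rm-m_i)\le\max_{j>r}q_n(m_j)\longrightarrow0.$$
This proves the first assertion. If $Zm$ is finite-dimensional, it is closed and so contains every $m_j$. Then only finitely many $m_j$ are nonzero.

(3) By (2), a nonzero closed submodule of $M_n$ meets $M$ nontrivially. It therefore contains $M$ and equals $M_n$. The proper left ideal $\overline I$ lies in a maximal left ideal of $A_n$. Maximal left ideals of a unital Banach algebra are closed, so that ideal equals $\overline I$. Thus $M_n$ is simple.

An $A_n$-endomorphism of $M_n$ preserves $M$ by (2), and is a scalar on $M$ by (H1). Since $M_n=A_nv$, it is a scalar. ∎

### 5.3 Conjugate modules

Let $M$ and $N$ satisfy (H1)–(H3), for $\mathbf P\supset\mathbf B$ and $\widetilde{\mathbf P}\supset\mathbf B$ respectively. Take $n_0$ large enough for both.

For a module $E$, let ${}^gE$ be the same space with $\mu$ acting as $\operatorname{Ad}(g^{-1})\mu$. Then ${}^g({}^{g'}E)={}^{gg'}E$. A homomorphism $\theta:{}^gE\to F$ is a linear map with $\theta(\mu m)=\operatorname{Ad}(g)(\mu)\theta(m)$. Put
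$$\Sigma(M,N)=\{g\in G:\ {}^g\widehat M\cong\widehat N\text{ as abstract }U\text{-modules}\},$$
$$\Sigma_n(M,N)=\{g\in G_0:\ {}^gM_n\cong N_n\text{ as abstract }A_n\text{-modules}\}.$$

**Lemma 5.3.** *We have $\Sigma(M,M)=P$. If $\Sigma(M,N)\neq\emptyset$, then $M\cong N$ as $U$-modules.*

*Proof.* The set $\Sigma(M,M)$ is a subgroup. It contains $P$, because $P$ acts on $\widehat M$. By (R2) it equals $Q$ for a parabolic subgroup $\mathbf Q\supset\mathbf P$.

Take $\dot w\in Q$ as in (R3), and an isomorphism $\theta:{}^{\dot w}\widehat M\to\widehat M$. Then $\theta(M)$ is a nonzero $U$-submodule of $\widehat M$ on which $\operatorname{hy}(\dot wP\dot w^{-1})$ acts locally finitely. This algebra contains $Z$, because $\dot w$ normalizes $S$. By Lemma 5.2(2), $\theta(M)\subset M$, and so $\theta(M)=M$.

Thus $\operatorname{hy}(Y_B\cap Q)$ acts locally finitely on $M$. So does $\operatorname{hy}(B)$, and by (5.1) so does $\operatorname{hy}(Q)$. Now (H3) gives $Q=P$.

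If $g\in\Sigma(M,N)$, then
$$\widetilde P=\Sigma(N,N)=g\,\Sigma(M,M)\,g^{-1}=gPg^{-1}.$$
By (R2), $\widetilde P=P$ and $g\in P$. Hence $\widehat M\cong\widehat N$. Taking $Z$-finite vectors gives $M\cong N$. ∎

**Lemma 5.4.** *For $n\ge n_0$, the sets $\Sigma_n(M,N)$ are compact and decrease with $n$. Their intersection lies in $\Sigma(M,N)$.*

*Proof.* For $g\in G_{n+1}$, the distributions $\delta_g$ and $\delta_{g^{-1}}$ lie in $A_n$ by Lemma 2.1(1). So $\operatorname{Ad}(g)$ is an inner automorphism of $A_n$. Hence $\Sigma_n(M,N)$ is a union of cosets of $G_{n+1}$ in $G_0$, and is compact.

Let $\theta:{}^gM_{n+1}\to N_{n+1}$ be an isomorphism. The continuous map
$$A_n\to N_n,\qquad a\mapsto\operatorname{Ad}(g)(a)\,\theta(v)$$
kills $I$, and therefore $\overline I$. It induces a nonzero homomorphism ${}^gM_n\to N_n$ extending $\theta$. By Lemma 5.2(3) this is an isomorphism. So the sets decrease.

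Suppose $g$ lies in all of them, and choose isomorphisms $\theta_n:{}^gM_n\to N_n$. By Lemma 5.2(3), the extension of $\theta_{n+1}$ is a nonzero scalar multiple of $\theta_n$. Rescaling successively, we may assume that $\theta_{n+1}=\theta_n|_{M_{n+1}}$ for all $n$. Then $\theta_{n_0}$ maps $\bigcap M_n$ bijectively onto $\bigcap N_n$. ∎

If a decreasing sequence of compact sets has its intersection inside an open set, then its terms eventually lie in that open set. The two lemmas therefore give:

**Proposition 5.5.**

1. *For every $r\ge1$, we have $\Sigma_n(M,M)\subset G_rP_0$ for all large $n$.*
2. *If $M\not\cong N$, then $\Sigma_n(M,N)=\emptyset$ for all large $n$.* ∎

## 6. Proof of Theorem C

Write $\mathcal F=\mathcal F_P^G(M,\sigma)$. We use two elementary facts about modules over a unital $K$-algebra $A$.

**(S1)** Let $E_1,E_2$ be semisimple modules with no common simple constituent. Given $z_1\in E_1$ and $z_2\in E_2$, there is $a\in A$ with $az_1=z_1$ and $az_2=0$. Indeed, the submodule $A(z_1,z_2)$ is the sum of its isotypic components.

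**(S2)** If $E$ is simple with $\operatorname{End}_A(E)=K$, and $X$ is a finite-dimensional vector space, then every submodule of $E\otimes X$ is $E\otimes\Xi$ for a subspace $\Xi\subset X$.

### 6.1 Continuous functionals

Let $n\ge n_0$, and let $\sigma_0\subset\sigma$ be finite-dimensional and $P_0$-stable. Put
$$\mathcal F(n,\sigma_0)=\{f\in\mathcal F:\ f_v(g\,\cdot)|_{G_n}\in\mathcal O_n\otimes\sigma_0\text{ for all }g\in G_0\}.$$
These spaces increase with $n$ and $\sigma_0$, and their union is $\mathcal F$. Each is stable under all $\Lambda_\mu$, since
$$(\Lambda_\mu f)_v(g\,\cdot)=\Lambda_{\operatorname{Ad}(g^{-1})\mu}\big(f_v(g\,\cdot)\big).$$

Let $f\in\mathcal F(n,\sigma_0)$ and $g\in G_0$. By (4.1), all $f_m(g\,\cdot)$ lie in $\mathcal O_n\otimes\sigma_0$, and $f(g)(\mu v)=\mu(f_v(g\,\cdot))$. So $f(g)$ extends continuously to a map $M_n\to\sigma_0$, and
$$a\big(f_m(g\,\cdot)\big)=f(g)(am)\qquad(a\in A_n,\ m\in M).\tag{6.1}$$
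We pair $f(g)$ with $M_n\otimes\sigma_0^*$ by $\langle f(g),m\otimes\xi\rangle=\xi(f(g)(m))$.

**Lemma 6.1.** *Let $\ell\in\mathcal F'$, and let $\mathcal R$ be a set of representatives for $G_0/G_{n+1}$. There are $z_g\in M_n\otimes\sigma_0^*$, for $g\in\mathcal R$, such that*
$$\ell(ef)=\sum_{g\in\mathcal R}e(g)\,\langle f(g),z_g\rangle$$
*for all $f\in\mathcal F(n,\sigma_0)$ and all $G_{n+1}$-invariant functions $e:G/P\to K$.*

*Proof.* Extend $\ell$ continuously to $C^{\rm la}(G_0,W^*\otimes\sigma)$. On functions with values in $W^*\otimes\sigma_0$, it is a finite sum
$$f\mapsto\sum_i\xi_i\big(\lambda_i(f_{w_i})\big),\qquad\lambda_i\in D(G_0),\ w_i\in W,\ \xi_i\in\sigma_0^*.$$
Write $\lambda_i=\sum_{g\in\mathcal R}\delta_g\lambda_{i,g}$ with $\lambda_{i,g}\in D(G_{n+1})$. By Lemma 2.1(1), $\lambda_{i,g}$ restricts on $\mathcal O_n$ to an element $a_{i,g}\in A_n$. The function $e$ is constant on $gG_{n+1}=G_{n+1}g$. By (6.1), we may take $z_g=\sum_ia_{i,g}w_i\otimes\xi_i$. ∎

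### 6.2 Closed stable subspaces are local

**Proposition 6.2.** *A closed $U$-stable subspace $\Pi\subset\mathcal F$ is stable under multiplication by locally constant functions on $G/P$.*

*Proof.* Let $f\in\Pi$, and let $e$ be the characteristic function of a compact open subset of $G/P$. Choose $r$ such that $e$ is $G_r$-invariant. By Proposition 5.5(1), we can choose $n\ge r$ and $\sigma_0$ with
$$f\in\mathcal F(n,\sigma_0),\qquad\Sigma_n(M,M)\subset G_rP_0 .$$
If $g,g'\in G_0$ and ${}^gM_n\cong{}^{g'}M_n$, then $g'\in gG_rP_0=G_rgP_0$. In that case $e(g)=e(g')$.

Let $\ell\in\mathcal F'$ vanish on $\Pi$, and take $z_g$ as in Lemma 6.1. Since $\Lambda_\mu f\in\Pi$, Lemma 4.1(3) gives
$$\sum_{g\in\mathcal R}\big\langle f(g),\operatorname{Ad}(g^{-1})(a)\,z_g\big\rangle=0\tag{6.2}$$
for all $a\in U$. By continuity, (6.2) holds for all $a\in A_n$.

Regard $z_g$ as an element of ${}^gM_n\otimes\sigma_0^*$. The direct sum of these modules over the $g$ with $e(g)=1$ has no simple constituent in common with the direct sum over the $g$ with $e(g)=0$. By (S1), there is $a\in A_n$ such that $\operatorname{Ad}(g^{-1})(a)z_g=e(g)z_g$ for all $g\in\mathcal R$.

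For this $a$, equation (6.2) says $\ell(ef)=0$. By Hahn–Banach, $ef\in\Pi$. ∎

### 6.3 Part (1)

Let $\tau$ be a subsheaf. The space $\Pi_\tau$ is closed, because evaluation is continuous and every subspace of $\sigma$ is closed. It is $U$-stable by Lemma 4.1(3).

Conversely, for a closed $U$-stable subspace $\Pi$, put
$$\tau(\Pi)_g=\sum_{f\in\Pi}f(g)(M).$$
This is a subsheaf by (4.1) and Lemma 4.1(2). We show that the two constructions are inverse.

**The equality $\tau(\Pi_\tau)=\tau$.** One inclusion is clear. Let $s\in\tau_g$. By Lemma 5.2(1) there is a nonzero $\eta\in\widehat M'$. By Lemma 4.1(1), choose $f$ with $f(g)=\eta\otimes s$. On some compact open neighbourhood $\Omega$ of $g$ we have $f(g')(M)=Ks\subset\tau_{g'}$. Then $1_{\Omega P}f\in\Pi_\tau$, so $s\in\tau(\Pi_\tau)_g$.

**The equality $\Pi_{\tau(\Pi)}=\Pi$.** Again one inclusion is clear. Let $f\in\Pi_{\tau(\Pi)}$ and $g\in G_0$. Choose finitely many $f^{(i)}\in\Pi$ with
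$$f(g)(M)\subset\sum_if^{(i)}(g)(M).$$
Choose $n$ and $\sigma_0$ such that $f$ and all $f^{(i)}$ lie in $\mathcal F(n,\sigma_0)$. Let $e$ be the characteristic function of $gG_{n+1}P/P$. We claim that $ef\in\Pi$.

Let $\ell\in\mathcal F'$ vanish on $\Pi$. In Lemma 6.1, choose $\mathcal R$ so that the cosets on which $e=1$ have representatives $gh$ with $h\in P_0$. By (4.1), for $F\in\mathcal F(n,\sigma_0)$ we have $\langle F(gh),z\rangle=\langle F(g),hz\rangle$, where $P_0$ acts diagonally on $M_n\otimes\sigma_0^*$. So there is a single $z\in M_n\otimes\sigma_0^*$ with
$$\ell(eF)=\langle F(g),z\rangle\qquad\text{for all }F\in\mathcal F(n,\sigma_0).$$

By Proposition 6.2, $e\Lambda_\mu f^{(i)}\in\Pi$ for all $\mu\in U$. Lemma 4.1(3) and continuity then give $\langle f^{(i)}(g),A_nz\rangle=0$. By (S2), $A_nz=M_n\otimes\Xi$ for a subspace $\Xi\subset\sigma_0^*$. Thus $\Xi$ kills every $f^{(i)}(g)(M)$. It therefore kills $f(g)(M)$, and by continuity $f(g)(M_n)$. Hence $\ell(ef)=\langle f(g),z\rangle=0$. Hahn–Banach proves the claim.

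So every point of $G/P$ has a compact open neighbourhood $\Omega$ with $1_\Omega f\in\Pi$. By Proposition 6.2, the same holds for compact open subsets of such an $\Omega$. Summing over a finite partition of $G/P$ gives $f\in\Pi$. This proves (1).

### 6.4 Parts (2)–(4)

**(2)** A closed $J$-stable subspace is $U$-stable. By (1), such subspaces correspond to the subsheaves with $\tau_{jg}=\tau_g$ for all $j\in J$. For a family with this invariance, the openness condition is automatic. The family is determined by the $\tau_{g_i}$, and the only constraint is that $\tau_{g_i}$ be stable under $P\cap g_i^{-1}Jg_i$.

For $J=G$, the closed subrepresentations are thus exactly the $\mathcal F^G_P(M,\tau)$ with $\tau\subset\sigma$ a $P$-subrepresentation, and these are pairwise distinct.

**(3)** Faithfulness follows from Lemma 4.1(1). Let $\Psi:\mathcal F^G_P(M,\sigma_1)\to\mathcal F^G_P(M,\sigma_2)$ be continuous and $G$-equivariant. By (2), its graph is $\mathcal F^G_P(M,\tau)$ for a $P$-subrepresentation $\tau\subset\sigma_1\oplus\sigma_2$.

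The graph meets the second summand trivially, so $\tau\cap\sigma_2=0$. It projects onto the first summand, so $\tau$ projects onto $\sigma_1$. Hence $\tau$ is the graph of a $P$-homomorphism $\sigma_1\to\sigma_2$, and this homomorphism induces $\Psi$.

**(4)** Let $\Psi$ be a continuous $U$-linear map. Take $f$ in its source and a continuous functional $\ell$ on its target. By Proposition 5.5(2), choose $n$ so large that $\Sigma_n(M,N)=\emptyset$ and that $f$ and $\Psi f$ lie in spaces of the form considered in §6.1, with this $n$.

Apply Lemma 6.1 to $\ell\circ\Psi$ and to $\ell$, obtaining elements $z_g$ and $\widetilde z_g$. Since $\Psi$ commutes with every $\Lambda_\mu$, we get, as in (6.2),
$$\sum_{g\in\mathcal R}\big\langle f(g),\operatorname{Ad}(g^{-1})(a)z_g\big\rangle=\sum_{g\in\mathcal R}\big\langle(\Psi f)(g),\operatorname{Ad}(g^{-1})(a)\widetilde z_g\big\rangle\qquad(a\in A_n).$$
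No ${}^gM_n$ is isomorphic to any ${}^{g'}N_n$ for $g,g'\in G_0$. By (S1), we can choose $a$ so that, for the twisted actions, it kills all $z_g$ and fixes all $\widetilde z_g$. This gives $\ell(\Psi f)=0$. Hence $\Psi=0$. ∎

## 7. Split groups in positive characteristic

Let $\operatorname{char}L=p$ and let $\mathbf G$ be split. Then $U$ is the algebraic distribution algebra of $\mathbf G_K$ [Li, Cor. 4.16]. We use its divided powers $X_{\pm\alpha}^{(k)}$ and its PBW basis [Ja, II.1.12].

For a locally analytic character $\lambda$ of $S$, the Taylor series of $\lambda\circ\alpha^\vee$ at $1$ is an endomorphism of the formal multiplicative group. It therefore equals $t^{a_\alpha}$ for a unique $a_\alpha\in\mathbb Z_p$. If $v$ is a highest weight vector of weight $\lambda$, the standard commutation formula for divided powers gives
$$X_\alpha^{(k)}X_{-\alpha}^{(k)}v=\binom{a_\alpha}{k}v.\tag{7.1}$$

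For a finite-dimensional locally analytic $P$-representation $W$, the module $U\otimes_{\operatorname{hy}(P)}W$ is a $(U,P)$-module under $h(\mu\otimes w)=\operatorname{Ad}(h)\mu\otimes hw$. If it is a highest weight module, it has a unique maximal $U$-submodule. That submodule is $P$-stable by uniqueness. The simple quotient is then a $(U,P)$-module satisfying (H1) and (H2).

**Example 7.1.** Let $\lambda$ be any algebraic character of $\mathbf S$. Let $\mathbf P$ correspond to the simple roots with $\langle\lambda,\alpha^\vee\rangle\ge0$. Take for $W$ the simple algebraic representation of its Levi quotient with highest weight $\lambda$, and let $M$ be the resulting simple quotient.

For every other simple root, $a_\alpha$ is a negative integer. So $\binom{a_\alpha}k\ne0$ in $K$ for infinitely many $k$. By (7.1), infinitely many $X^{(k)}_{-\alpha}v$ are nonzero in $M$, which gives (H3). Thus Theorem C applies to every simple module of algebraic highest weight.

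**Proof of Corollary D.** Put $\lambda=\chi^{-1}$, and let $\Delta=U\otimes_{\operatorname{hy}(B)}\lambda$ be the Verma module, with generator $v$. Then $\operatorname{Ind}_B^G\chi=\mathcal F^G_B(\Delta,\mathbf 1)$. The condition in the corollary says that $a_\alpha=-1$ for every simple root $\alpha$.

Suppose this holds. Let $\Delta_r$ be the subspace generated by $v$ under the distribution algebra of the $r$-th Frobenius kernel of $\mathbf Y_B$. Then $\Delta=\bigcup_r\Delta_r$. For the $r$-th Frobenius kernel of the simply connected cover of the derived group, $\Delta_r$ is the baby Verma module of highest weight $(p^r-1)\rho$, where $\rho$ is half the sum of the positive roots. This is because $a_\alpha\equiv p^r-1\pmod{p^r}$. That baby Verma module is the simple Steinberg module [Ja, II.3.18].

Hence every nonzero submodule of $\Delta$ contains $v$, so $\Delta$ is simple. It is free over $\operatorname{hy}(Y_B)$, so it satisfies (H3) for $\mathbf B$. By Theorem C(2), $\operatorname{Ind}_B^G\chi$ is topologically irreducible.

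Conversely, suppose $a_\alpha\ne-1$ for some simple $\alpha$. Then some $p$-adic digit of $a_\alpha$ is less than $p-1$. By Lucas's theorem, $\binom{a_\alpha}k=0$ in $K$ for some $k\ge1$. Since $\alpha$ is simple, the PBW basis shows that the highest weight line meets $UX_{-\alpha}^{(k)}v$ in the span of $X_\alpha^{(k)}X_{-\alpha}^{(k)}v$. This is zero by (7.1). So $X_{-\alpha}^{(k)}v$ vanishes in the simple quotient $M$ of $\Delta$.

The closed subrepresentation $\mathcal F^G_B(M,\mathbf 1)\subset\operatorname{Ind}_B^G\chi$ is nonzero by Lemmas 4.1(1) and 5.2(1), neither of which uses (H3). Its elements are killed by $R_{X_{-\alpha}^{(k)}}$. But every germ of a locally analytic function at $1\in Y_B$ is the germ of an element of $\operatorname{Ind}_B^G\chi$. So this operator does not kill all of $\operatorname{Ind}_B^G\chi$, and the subrepresentation is proper. ∎
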